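\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\bH}{{\bf H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}[lem]{Corollary}

\title{Standing waves with momentum along a closed curve:\\ a short existence proof}
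\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}. Mahmoudi, Malchiodi and Montenegro constructed solutions of
$-\e^2\Delta\psi+V\psi=|\psi|^{p-1}\psi$ which concentrate, with a rapidly rotating phase, on a
stationary and non-degenerate closed curve. We give a short proof of their theorem. Only the
first-order term of the expansion in $\e$ is computed, and the Lyapunov--Schmidt reduction is
replaced by Green's formula and one blow-up argument. We also track the smallness condition on the
momentum. It depends only on $p$, the dimension and the values of $V$ on the curve, unless two
explicit scalar identities hold at once. In that case we have to decrease the bound.

\bigskip
\centerline{\bf AMS subject classification: 35B25, 35B34, 35J61, 35Q55}

\section{Introduction}

This paper deals with the semiclassical limit $\e\to0$ of the equation
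\begin{equation}\label{nls}\tag{$NLS_\e$}
 S_\e(\psi):=-\e^2\Delta_g\psi+V\psi-|\psi|^{p-1}\psi=0\qquad\hbox{on }M,
\end{equation}
whose complex-valued solutions are standing waves of the nonlinear Schr\"odinger equation.
Throughout, $(M,g)$ is a compact Riemannian manifold of dimension $n\ge2$, the potential $V$ is
smooth and positive, and $1<p<\frac{n+1}{n-3}$ (any $p>1$ is allowed if $n\le3$).

Solutions concentrating at points go back to Floer and Weinstein \cite{fw}. Ambrosetti, Malchiodi
and Ni \cite{amn} conjectured that real solutions also concentrate on non-degenerate critical
submanifolds of a weighted volume. This was proved for plane curves in \cite{dkw} and in general in
\cite{msy}. Such solutions have unbounded Morse index, so the linearized equation is resonant for
many values of $\e$. Solutions with a rotating phase were found under a symmetry assumption by
D'Aprile \cite{dap}, and without symmetry by Mahmoudi, Malchiodi and Montenegro in
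\cite{I,II}, published together as \cite{cpam}. Their proof takes more than a hundred pages, and we
know of no other.

To state their result, put $d=n-1$ and let $U$ be the positive radial decaying solution of
$-\Delta U+U=U^p$ in $\R^d$. Set
$$
 \sigma=\frac{d(p-1)}2-2,\qquad \theta=p-1-\sigma>0,\qquad \nu=\frac{\theta}{p-1}.
$$
Let $\g$ be a smooth simple closed curve, with length $L$, arc-length $s$, curvature vector $\bH$
and Fermi coordinates $(s,y)$, $|y|\le y_0$. For a small constant $\A\ge0$ define $h,k,f$ along
$\g$ by
\begin{equation}\label{hkf}
 h^{p-1}=k^2=V+(f')^2,\qquad f'=\A h^\sigma,
\end{equation}
where $h$ is the root close to $V^{1/(p-1)}$. The {\em total phase} is $P=\int_0^Lf'\,ds$. The curve
is called {\em stationary} if
\begin{equation}\label{euler}
 \nabla^NV=b\,\bH,\qquad b=\frac{p-1}{\theta}h^{p-1}-2\A^2h^{2\sigma}.
\end{equation}
Let $\fJ\xi$ be the derivative of $\nu h^{-\sigma}(\nabla^NV-b\bH)$ when $\g$ is moved along the
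normal field $\xi$ and $\A$ is varied so that $P$ stays fixed. A stationary curve is
{\em non-degenerate} if $\fJ$ is invertible. This is the second variation operator of \cite{I}, as we
check in Subsection \ref{ss:J}.

\begin{thm}\label{t:main}
Let $M,V,p$ be as above and let $\g$ be a simple closed curve in $M$. There is $\A_0>0$ with the
following property. If $0\le\A<\A_0$ and $\g$ is stationary and non-degenerate, then \eqref{nls} has
solutions $\psi_\e$, for a sequence $\e\to0$, such that
\begin{equation}\label{prof}
 \sup_{0\le s\le L,\ |y|\le y_0}\Big|\psi_\e(s,y)-e^{-if(s)/\e}\,h(s)\,
 U\Big(\frac{k(s)y}{\e}\Big)\Big|\longrightarrow0,
\end{equation}
and $\psi_\e\to0$ uniformly on the rest of $M$.
\end{thm}

Equation \eqref{euler} ties $\g$ to $\A$, so it matters how $\A_0$ is determined. The linearized
equation has one fast oscillating mode, with a frequency $\omega=\omega(V,f')>0$ defined in Lemma
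\ref{l:model}. Put $\Omega=\int_0^L\omega\,ds$. Let $\dot\Omega$ be the derivative of $\Omega$ with
respect to $P$ among stationary curves, that is, along the field $X^*$ of Subsection \ref{ss:jac}.
We deduce Theorem \ref{t:main} from the following result.

\begin{thm}\label{t:quant}
There are $\A_*,c_*>0$, depending only on $n$, $p$, $\min_\g V$ and $\max_\g V$, with the following
property. If $0\le\A<\A_*$ and $\g$ is stationary and non-degenerate, then the conclusion of Theorem
\ref{t:main} holds, except possibly when
\begin{equation}\label{lock}
 \A>0,\qquad \Omega/P\in\Z\qquad\hbox{and}\qquad\dot\Omega=\Omega/P .
\end{equation}
Moreover \eqref{lock} implies
\begin{equation}\label{large}
 |\sigma-\theta|\,\A^2\,\|\bH\|_\infty^2\,\|\fJ^{-1}\|_{C^0\to C^0}\ge c_* .
\end{equation}
\end{thm}

\begin{rem}\label{r:main}\rm
(a) In \cite{I} the constant $\A_0$ is chosen after $M$, $V$ and $\g$, as here, and is said to depend
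on $V|_\g$ and $p$. Our $\A_*$ has this dependence. For a given curve at most one value of $\A$ can
satisfy both \eqref{euler} and \eqref{lock}. Our $\A_0$ is that value if it exists, and $\A_*$
otherwise. In the first case $\A_0$ is not a function of $V|_\g$ alone. Hence, if the statement in
\cite{I} is read as asking for one constant for all data with the same function $V\circ\g$, then we
prove it outside the case \eqref{lock}, and we do not prove it in that case.

(b) Condition \eqref{lock} says that the quantization of the phase is locked to the resonance. It can
occur with $V|_\g\equiv1$ and $\A$ arbitrarily small, see Subsection \ref{ss:ex}. In that example a
change of $\e$ at fixed winding number is just a dilation. So the usual way to avoid resonances,
namely moving the eigenvalues by varying $\e$, is not available there.

(c) The application given in \cite{I} is to the curves obtained by continuation from a non-degenerate
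stationary curve with $\A=0$. By \eqref{large}, these are covered for all small $\A$.

(d) The proof also works for $M=\R^n$ if $V$ lies between two positive constants. One replaces
$C^0(M)$ by the continuous functions vanishing at infinity.
\end{rem}

\begin{cor}\label{c:real}
If $\g$ is a non-degenerate critical point of $\int_\g V^\nu ds$, then \eqref{prof} holds with
$f\equiv0$ for a sequence of real solutions.
\end{cor}

The proof in \cite{I,II} finds $\fJ$ by computing all the terms of order $\e^2$ in the equation. It
then reduces the problem to three coupled equations on $\g$ and applies Kato's theorem on the
derivatives of eigenvalues. Two observations allow us to omit these steps.

First, we expand the equation around an {\em arbitrary} curve with an {\em arbitrary} phase. The
obstruction at order $\e$ is the Euler operator of the local functional $\int(V+(f')^2)^\nu ds$.
When the curve and the phase are corrected, the obstruction changes by the linearization of that
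operator. So the second variation appears with no computation.

Second, the derivatives of this family along Jacobi fields nearly solve the linearized equation, and
so does one further oscillating function. If $\phi$ nearly solves it too, its flux against each of
these functions is nearly constant along the curve. Since $\phi$ is periodic and the test functions
are not, the fluxes must be small. They determine the blow-up limit of $\phi$, and this gives an a
priori bound in $L^\infty$.

Several ingredients are borrowed. The profile, the conditions on $\g$ and the first-order computation
are those of \cite{I}. The model operator of Subsection \ref{ss:model} is studied in \cite{II}.
Treating the phase as an unknown in a local functional is Whitham's averaged Lagrangian \cite{wh}.
Compensating a large inverse by a very accurate approximate solution is the method of \cite{malm}. Our
non-resonance condition corresponds to the gap conditions of \cite{dkw,mp}. The flux pairing of Jacobi
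fields is familiar from constant mean curvature surfaces, see \cite{kmp}. The WKB ansatz and the
blow-up argument are standard. No result of \cite{I,II,cpam} is used.

Section \ref{s:red} treats the reduced functional and Section \ref{s:as} the approximate solutions.
Section \ref{s:lin} contains the linear estimate, and the theorems are proved in Section
\ref{s:proof}. The Appendix gives the explicit form of $\fJ$ and the example mentioned above.

\begin{center}{\bf Notation and conventions}\end{center}

\noindent Fermi coordinates refer to a parallel orthonormal frame of the normal bundle. The frame need
not close up. This is harmless, because our constructions do not depend on its choice. A prime on a
function or normal field along a curve is the (normal covariant) derivative in arc-length. We write
$z=y/\e$ and $G(\psi)=|\psi|^{p-1}\psi$. We fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on
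$(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_\e(z)=\chi(|z|/\log^2\e)$. The symbol
$\cO(\e^j)$ denotes a function supported in $|z|\le2\log^2\e$ and bounded by $C\e^je^{-c|z|}$. The
constants $C,c>0$ never depend on $\e$.

\section{Study of the reduced functional}\label{s:red}

\subsection{The ground state}

We use two classical facts, see \cite{gnn,kw,cgnt}.
\begin{itemize}
\item[(U1)] The function $U(z)\,(1+|z|)^{(d-1)/2}e^{|z|}$ lies between two positive constants.
\item[(U2)] On $L^2(\R^d)$, the operator $-\Delta+1-pU^{p-1}$ has exactly one negative eigenvalue,
which is simple and has a radial eigenfunction. Its kernel is spanned by the $\pa_jU$. The operator
$-\Delta+1-U^{p-1}$ is non-negative, with kernel spanned by $U$. Both have essential spectrum
$[1,\infty)$.
\end{itemize}
For numbers $V>0$ and $a\in\R$ we set
$$
 k=\sqrt{V+a^2},\quad h=k^{\frac2{p-1}},\quad Q(z)=hU(kz),\quad
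 m=k^{2\nu-2}=h^{-\sigma},\quad b=\frac{k^2}\nu-2a^2 .
$$
Let $c_0=\int U^2$. Scaling, Pohozaev's identity $\int|\nabla U|^2=\frac{d}{2\nu}c_0$ and an
integration by parts give
\begin{equation}\label{int}
 \int Q^2=c_0m,\qquad \int\pa_jQ\,\pa_lQ=\frac{c_0mk^2}{2\nu}\delta_{jl},\qquad
 \int z_jQ\,\pa_lQ=-\frac{c_0m}2\delta_{jl}.
\end{equation}
Define
$$
 \cL_r=-\Delta_z+k^2-pQ^{p-1},\qquad \cL_i=-\Delta_z+k^2-Q^{p-1},\qquad
 \cL(u_1+iu_2)=\cL_ru_1+i\cL_iu_2 .
$$
The kernel of $\cL$ is the real span of the $\pa_jQ$ and $iQ$.

We always assume $|a|<a_0k$. Here $a_0=a_0(n,p)$ is so small that Lemma \ref{l:model} holds and
\begin{equation}\label{pos}
 b>0,\qquad \pa_a(ma)=m\big(1+2(\nu-1)a^2/k^2\big)\ge m/2 .
\end{equation}
For $a=f'$ as in \eqref{hkf}, this is ensured by a bound on $\A$ depending only on $n$, $p$,
$\min_\g V$ and $\max_\g V$.

\subsection{The Euler operator and its Jacobi fields}\label{ss:jac}

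A {\em pair} is an oriented embedded arc or closed curve together with a real function $f$ on it. On a
closed curve only $f'$ has to be single-valued. Taking $a=f'$, the quantities above become functions
along the curve. We define
$$
 E=\big(m(\nabla^NV-b\bH),\ -2(ma)'\big).
$$
Then $\nu E$ is the Euler operator of $\int(V+(f')^2)^\nu ds$. Conditions \eqref{hkf} and
\eqref{euler} say exactly that $E=0$ and $ma=\A$.

From now on $(\g,f)$ is stationary and non-degenerate. Let $X=(\xi,\eta)$ consist of a normal field
and a real function of $s\in\R$, not necessarily periodic. For small $X$, we denote by $[X]$ the curve
$\exp_{\g(s)}\xi(s)$ with phase $f(s)+\eta(s)$. Its normal vectors are identified with those of $\g$
by parallel transport and projection. A dot denotes $\pa_\tau|_{\tau=0}$ along $[\tau X]$. By the
usual variation formulas and \eqref{euler},
\begin{equation}\label{var}
\begin{gathered}
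 (ds)^{\displaystyle\cdot}=-\la\bH,\xi\ra\,ds,\qquad \dot V=b\la\bH,\xi\ra,\qquad
 \dot a=\eta'+a\la\bH,\xi\ra,\\
 \dot\bH=\xi''+{\rm Rm}(\xi,\g')\g'+\la\bH,\xi\ra\bH .
\end{gathered}
\end{equation}
Put $\cJ X=\dot E$ and $\dot\A=(ma)^{\displaystyle\cdot}$. The second component of $\cJ X$ is
$-2(\dot\A)'$, and
$$
 \cJ X=-\big(mb\,\xi'',\ 2\pa_a(ma)\,\eta''\big)+\hbox{terms of lower order}.
$$
By \eqref{pos}, the solutions of $\cJ X=0$ on $\R$ form a space $\cX$ of dimension $2n$, parametrized
by the Cauchy data at any point. We call them {\em Jacobi fields}. For these fields $\dot\A$ is a
constant, and $X\mapsto\dot\A$ is a non-zero linear form on $\cX$. The shift $\cM X=X(\cdot+L)$ acts
on $\cX$ and preserves this form.

\begin{lem}\label{l:jac}
{\rm(a)} If $F=(F^N,F^0)$ is smooth and periodic, and $\int_0^LF^0ds=0$, then $\cJ X=F$ has a smooth
periodic solution.

{\rm(b)} The range of $\cM-1:\cX\to\cX$ is the hyperplane $\{\dot\A=0\}$.
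\end{lem}

\begin{pf}
Let $X$ be a periodic Jacobi field. Then $\dot\A$ is constant and $\dot P=\int_0^L\eta'=0$. By the
definition of $\fJ$, the first component of $\cJ X$ is $\nu^{-1}\fJ\xi$, so $\xi=0$. Now
$\pa_a(ma)\eta'=\dot\A$ and $\int_0^L\eta'=0$ force $\eta'=0$. Thus the periodic Jacobi fields are the
multiples of $(0,1)$.

On periodic fields $\cJ$ is Fredholm of index zero, so its range has codimension one. The range lies
in $\{\int F^0=0\}$, which proves (a). Likewise the range of $\cM-1$ has codimension one and lies in
$\{\dot\A=0\}$.
\end{pf}

By (b), there is a Jacobi field $X^*$ with $\cM X^*=X^*+(0,1)$, unique up to multiples of $(0,1)$. The
pair $[\tau X^*]$ is closed and has total phase $P+\tau$. We also fix a Jacobi field $X^0$ with
$\dot\A\ne0$.

\section{Approximate solutions}\label{s:as}

We fix an integer $K$, as large as we like, with $(K-2)\min\{1,p-1\}>2$.

\subsection{Expansion near an arbitrary pair}

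In this subsection the pair is arbitrary, and it may depend smoothly on finitely many parameters.
Estimates are locally uniform in $s$ and in the parameters. Let $\mathcal S$ be the class of smooth
functions $w(s,z)$ such that $w$ and each of its derivatives, including those in the parameters, is
bounded by $Q$ times a polynomial in $|z|$. By (U1) and interior estimates, $Q\in\mathcal S$. Define
$$
 \pi(R)=-\frac2{c_0}\Big(\int{\rm Re}\,R\ \nabla Q\,dz,\ \int{\rm Im}\,R\ Q\,dz\Big)\in\R^d\times\R .
$$
The restriction of $\pi$ to $\ker\cL$ is bijective, and we call its inverse $\pi^{-1}$. Thus
$\pi^{-1}\pi$ is the orthogonal projection onto $\ker\cL$.

\begin{lem}\label{l:exp}
There are $w_1,\dots,w_K\in\mathcal S$ and fields $E_1,\dots,E_K$ along the curve, with $E_1=E$ and
$E_2=0$, such that $\Psi_\e=e^{-if/\e}\chi_\e\,\big(Q+\sum_j\e^jw_j\big)$ satisfies
\begin{equation}\label{err}
 S_\e(\Psi_\e)=e^{-if/\e}\big\{\e\chi_\e\,\pi^{-1}\cE_\e+\cO(\e^{K+1})\big\},\qquad
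 \cE_\e=\sum_{j=1}^K\e^{j-1}E_j .
\end{equation}
The first derivatives of the remainder in $s$, $z$ and the parameters are also $\cO(\e^{K+1})$. The
values of $w_j$ and $E_j$ at $s$ are determined by the curve and by $f'$ near $s$, and are smooth in
the parameters.
\end{lem}

\begin{pf}
Suppose that $R\in\mathcal S$ is orthogonal to $\ker\cL$ for each $s$. We claim that the solution
$w\perp\ker\cL$ of $\cL w=R$ is in $\mathcal S$. After a dilation in $z$ we may take $k=1$. Then $\cL$
commutes with the derivatives in $s$ and in the parameters, so it is enough to bound $w$ and its
$z$-derivatives. The function $w$ is in every Sobolev space, so it tends to zero at infinity. For
$q\ge1$ and large $|z|$, both $\cL_r$ and $\cL_i$ map $|z|^qe^{-|z|}$ to a function larger than
$|z|^{q-1}e^{-|z|}$. The claim follows from the maximum principle outside a ball, interior estimates
and (U1).

In Fermi coordinates $g=(1-2\la\bH,y\ra)ds^2+dy^2+O(|y|^2)$. Hence the operator
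$\tilde S_\e(w)=e^{if/\e}S_\e(e^{-if/\e}w)$, written in the variables $(s,z)$, is
\begin{equation}\label{conj}
 \tilde S_\e(w)=-\big(1+2\e\la\bH,z\ra\big)(\e\pa_s-ia)^2w-\Delta_zw+\e\la\bH,\nabla_zw\ra
 +\big(V+\e\la\nabla^NV,z\ra\big)w-G(w)+\cdots,
\end{equation}
where $V$ is evaluated on the curve. The dots stand for $\e^2$ times a differential operator in
$\e\pa_s$ and $\pa_z$, whose coefficients have Taylor expansions in $\e$ that are polynomial in $z$.

Insert $w=Q+\sum\e^jw_j$, and expand $G(w)=Q^pG(1+\sum\e^jw_j/Q)$ using the smoothness of $G$ near
$1$. The term of order zero vanishes. The coefficient of $\e^j$ is $\cL w_j+R_j$, where
$R_j\in\mathcal S$ is determined by $w_1,\dots,w_{j-1}$. We define inductively
$$
 E_j=\pi(R_j),\qquad \cL w_j+R_j=\pi^{-1}E_j,\qquad w_j\perp\ker\cL .
$$
On the support of $\chi_\e$ the sum $\sum\e^jw_j/Q$ tends to zero uniformly, so Taylor's formula
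applies. Where $\chi_\e\ne1$, all terms and their first derivatives are $\cO(\e^l)$ for every $l$.
This proves \eqref{err} and the bounds on the remainder.

From \eqref{conj} we read
$$
 R_1=\la\nabla^NV+2a^2\bH,z\ra Q+\la\bH,\nabla Q\ra+i\,(2a\,\pa_sQ+a'Q),
$$
and \eqref{int} gives $\pi(R_1)=E$. Finally, put $w^\dagger(s,z)=\overline{w(s,-z)}$. The operator
$S_\e$ is even in $\e$ and commutes with complex conjugation, so
$\tilde S_{-\e}(w^\dagger)=\tilde S_\e(w)^\dagger$. By induction, $R_j^\dagger=(-1)^jR_j$ and
$w_j^\dagger=(-1)^jw_j$. Since $\pi(R^\dagger)=-\pi(R)$, we get $E_2=0$.
\end{pf}

The Fermi coordinates of a point depend smoothly on the curve. Therefore a derivative of $\Psi_\e$
with respect to a parameter, taken at a fixed point of $M$, is $\cO(\e^{-1})$.

\subsection{Choice of the curve and of the phase}

Let $|r|\le2\pi$. We call $\e$ {\em admissible} for $r$ if $P/\e+r\in2\pi\Z$.

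\begin{pro}\label{p:approx}
There are periodic fields $X_j$, smooth in $(s,r)$, such that
$X_\e=\e rX^*+\sum_{j=2}^{K-1}\e^jX_j$ satisfies $\cE_\e[X_\e]=O(\e^K)$ in every $C^l$ norm. For small
admissible $\e$, the function $\Psi=\Psi_\e[X_\e]$ is smooth and single-valued on $M$, and
\begin{equation}\label{approx}
 S_\e(\Psi)=\cO(\e^{K+1}).
\end{equation}
It differs from the profile in \eqref{prof} by at most $C(|r|+\e)$, with $C$ independent of $r$.
\end{pro}

\begin{pf}
Since $E[0]=0$, $\cJ X^*=0$ and $E_2=0$, we have $\cE_\e[\e rX^*]=O(\e^2)$. Suppose that a partial sum
$\hat X_\e$ gives $\cE_\e[\hat X_\e]=\e^jF+O(\e^{j+1})$, with $2\le j<K$. Let $u=\Psi_\e[\hat X_\e]$.
The vector field ${\rm Im}(\bar u\nabla u)$ is single-valued for every $\e$. So the divergence theorem
and \eqref{err} give
$$
 0={\rm Im}\int_M\bar u\,S_\e(u)=-\frac{c_0}2\,\e^{d+j+1}\Big(\int_0^LF^0ds+O(\e)\Big).
$$
Hence $\int F^0=0$. By Lemma \ref{l:jac} there is a periodic $X_j$ with $\cJ X_j=-F$, which we
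normalize by $\eta_j(0)=0$. Then
$$
 \cE_\e[\hat X_\e+\e^jX_j]=\e^j(F+\cJ X_j)+O(\e^{j+1})=O(\e^{j+1}),
$$
which completes the induction.

The total phase of $[X_\e]$ is $P+\e r$, so $\Psi$ is single-valued for admissible $\e$. Estimate
\eqref{approx} follows from \eqref{err}. The last assertion follows from $X_\e=O(\e|r|+\e^2)$ and the
bound $\cO(\e^{-1})$ for derivatives in the parameters.
\end{pf}

Every $\e$ is admissible for some $r$, and $K$ is arbitrarily large. So Proposition \ref{p:approx}
contains the theorem of \cite{I} on approximate solutions, with no exceptional case.

\section{Study of the linearized operator}\label{s:lin}

From now on we identify the target $\C$ with $\R^2$, and write multiplication by $i$ as the rotation
matrix $J$. We shall also need the complexification $\C^2$ of $\R^2$, whose imaginary unit is denoted
by $\iota$. The scalar product $u\cdot v$ of $\R^2$ is extended bilinearly to $\C^2$, and
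$(u,v)=\int_{\R^d}u\cdot\bar v\,dz$.

\subsection{The model operator}\label{ss:model}

For constant $V$ and $a$, the linearization at $e^{-aJt}Q(z)$ on $\R\times\R^d$ is conjugate, by
$e^{aJt}$, to
$$
 \LL_0=-\pa_t^2+2aJ\pa_t+\cL .
$$
On functions $e^{\iota\lambda t}Y(z)$ it acts as the self-adjoint operator
$T(\lambda)=\lambda^2+2\iota a\lambda J+\cL$, from $H^2(\R^d;\C^2)$ to $L^2(\R^d;\C^2)$.

If $\LL_0w=R$, Kato's inequality for $e^{-aJt}w$ gives $-\Delta|w|+(V-pQ^{p-1})|w|\le|R|$. The maximum
principle in the region of large $|z|$ then yields the following fact.
\begin{itemize}
\item[(D)] If $w$ is bounded and $R$ decays exponentially in $z$, uniformly in $t$, then so does $w$.
\end{itemize}

\begin{lem}\label{l:model}
Let $|a|<a_0k$, with $a_0=a_0(n,p)$ small. There is $\omega>0$ such that $T(\lambda)$ is invertible for
real $\lambda\ne0,\pm\omega$. The operator $T(\omega)$ is Fredholm, its kernel is spanned by a radial
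function $Y$, and $(T'(\omega)Y,Y)>0$. Both $\omega$ and $Y$ are smooth in $(V,a)$. Every bounded
$\R^2$-valued solution of $\LL_0w=0$ has the form
\begin{equation}\label{bdd}
 w=\la q,\nabla Q\ra+q_0JQ+\zeta e^{\iota\omega t}Y+\bar\zeta e^{-\iota\omega t}\bar Y,\qquad
 q\in\R^d,\quad q_0\in\R,\quad\zeta\in\C .
\end{equation}
\end{lem}

\begin{pf}
By scaling we take $k=1$, and by conjugation it is enough to consider $\lambda>0$. Then
$\cL_i+\lambda^2$ is invertible, so we can eliminate the second component. For
$Y_\lambda=\big(u,\,-2\iota a\lambda(\cL_i+\lambda^2)^{-1}u\big)$ we have
$$
 T(\lambda)Y_\lambda=(B(\lambda)u,\,0),\qquad
 B(\lambda)=\cL_r+\lambda^2-4a^2\lambda^2(\cL_i+\lambda^2)^{-1}.
$$
Thus $T(\lambda)$ is invertible, or Fredholm, exactly when $B(\lambda)$ is. Since $0$ is isolated in
the spectrum of $\cL_i$, for small $a$ and all $\lambda>0$ we have
$$
 B'(\lambda)=2\lambda\big(1-4a^2\cL_i(\cL_i+\lambda^2)^{-2}\big)\ge\lambda .
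$$
As $\lambda\to0$, the operator $B(\lambda)-\cL_r$ converges in norm to $-4a^2\Pi$, where $\Pi$ is the
orthogonal projection onto $U$. The limit $B(0)=\cL_r-4a^2\Pi$ annihilates the $\pa_jU$. On their
orthogonal complement it is a small perturbation of an invertible operator with one negative
eigenvalue. So $B(0)$ has a negative eigenvalue and is non-negative on a hyperplane.

It follows that $B(\lambda)\ge\lambda^2/2$ on this hyperplane. By the min-max principle, $0$ can belong
to the spectrum of $B(\lambda)$ only as a simple isolated lowest eigenvalue. The bottom of the spectrum
is negative at $\lambda=0$ and increases at a rate at least $\lambda$. It therefore vanishes at exactly
one $\omega>0$. The same argument applies in the space of radial functions, so the eigenfunction $u$ is
radial. Smoothness follows from the implicit function theorem. We put $Y=Y_\omega$. Differentiating
$(T(\lambda)Y_\lambda,Y_\lambda)=(B(\lambda)u,u)$ at $\omega$ gives
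$(T'(\omega)Y,Y)=(B'(\omega)u,u)>0$.

Let $w$ be a bounded solution. By (D) and interior estimates, $t\mapsto w(t,\cdot)$ is bounded in
$H^2(\R^d)$. Its Fourier transform in $t$ satisfies $T(\lambda)\hat w=0$, so it is supported in
$\{0,\pm\omega\}$. Hence $w$ is a combination of $1$ and $e^{\pm\iota\omega t}$ with coefficients
polynomial in $t$. Since $w$ is bounded, these coefficients are constant. They lie in the kernels of
$T(0)=\cL$ and $T(\pm\omega)$, which gives \eqref{bdd}.
\end{pf}

\subsection{Test functions}

We fix $r$ and let $\e\to0$ through admissible values. Write $(\g_\e,f_\e)=[X_\e]$ and
$$
 \LL=S_\e'(\Psi)=-\e^2\Delta_g+V-G'(\Psi).
$$
The matrix $G'(\Psi)$ is symmetric, with norm $p|\Psi|^{p-1}$. We use Fermi coordinates along $\g_\e$,
but we keep the parameter $s$ of $\g$, for which $\g_\e$ has speed $1+O(\e)$. We unroll the tube around
$\g_\e$ by letting $s$ range over $\R$. Given points $s_\e\to s_0$, the {\em blow-up} of a function $Z$
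is $e^{Jf_\e/\e}Z$, viewed as a function of $t=(s-s_\e)/\e$ and $z$.

\begin{lem}\label{l:test}
On the unrolled tube there are $\R^2$-valued functions $Z_X$, linear in $X\in\cX$, and a $\C^2$-valued
function $Z_\omega$, with the following properties.

{\rm(i)} Each of them satisfies $Z=\cO(\e^{-1})$ and $\LL Z=\cO(\e^2)$, for $s$ and $X$ in bounded
sets.

{\rm(ii)} The shift $s\mapsto s+L$ takes $Z_X$ to $Z_{\cM X}$ and $Z_\omega$ to $\mu_\e Z_\omega$, where
\begin{equation}\label{mu}
 \mu_\e=\kappa\,e^{\iota(\Omega/\e+r\dot\Omega)}+o(1).
\end{equation}
Here $\kappa\ne0$ is independent of $\e$ and $r$, and $\dot\Omega$ is the variation of
$\Omega=\int\omega\,ds$ along $X^*$.

{\rm(iii)} If $X$ has Cauchy data $X(s_\e)=0$ and $X'(s_\e)=(v,v_0)\in\R^d\times\R$, the blow-up of
$Z_X$ tends to
\begin{equation}\label{Zlim}
 -t\la v,\nabla Q\ra+v_0\,\pa_aQ-\big(a\la v,z\ra+v_0t\big)JQ .
\end{equation}
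The blow-up of $Z_\omega$, multiplied by suitable bounded constants, tends to $e^{\iota\omega t}Y$. In
the limits, $V$ and $a$ are evaluated at $s_0$. The convergence holds with first derivatives, and for
bounded $t$ it is dominated by $Ce^{-c|z|}$.
\end{lem}

\begin{pf}
{\em The functions $Z_X$.} Let $Z_X=\pa_\tau|_{\tau=0}\Psi_\e[X_\e+\tau X]$, where the derivative is
taken at a fixed point. This makes sense on the unrolled tube, because Lemma \ref{l:exp} is local.
Locality and admissibility give (ii). We already know that $Z_X=\cO(\e^{-1})$.

To obtain $\LL Z_X$, differentiate \eqref{err} in $\tau$. When the derivative falls on $\cE_\e$ at fixed
$s$, it produces $\cJ X+O(\e)=O(\e)$, which contributes $\cO(\e^2)$. The other terms lose at most a
factor $\e^{-1}$. They are $\cO(\e^K)$, because $\cE_\e[X_\e]=O(\e^K)$. This proves (i).

In (iii), the variation fixes the point $\g_\e(s_\e)$ and rotates the tangent there with velocity
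$v+O(\e)$. We let the normal frame follow this rotation. The Fermi coordinates of a fixed point then
vary by
$$
 \dot s=\la v,y\ra,\qquad \dot y=-(s-s_\e)v,
$$
up to smooth errors $O(\e\varrho+\varrho^2)$, where $\varrho=|s-s_\e|+|y|$. Hence the variations of
$z$, of the phase divided by $\e$, of $a$ and of $V$ at the foot point are, respectively,
$$
 -tv,\qquad a\la v,z\ra+v_0t,\qquad v_0,\qquad 0 .
$$
The errors here, with their first derivatives in $(t,z)$, are $O(\e(1+|t|+|z|)^2)$. The chain rule gives
\eqref{Zlim}. The terms $\e^jw_j$ and the cut-off disappear in the limit.

{\em The function $Z_\omega$.} Consider first any closed pair, parametrized by arc-length. By
\eqref{conj}, where $\chi_\e=1$ we have
$$
 e^{Jf/\e}S_\e'(\Psi_\e)e^{-Jf/\e}=-(\e\pa_s)^2+2aJ\e\pa_s+\cL+\e\LL_1+\e^2\LL_2 .
$$
Here $\LL_1$ and $\LL_2$ are operators in $\e\pa_s$ and $\pa_z$ on the normal bundle. Their coefficients
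are bounded by polynomials in $|z|$, and those of $\LL_1$ do not depend on $\e$. We look for
$$
 Z_\omega=e^{-Jf/\e}\chi_\e\,\exp\Big(\iota\int_0^s\Big(\frac\omega\e+\beta\Big)\Big)\,(Y+\e Y_1),
$$
with $\beta(s)\in\C$ and $Y_1(s,z)$ periodic. In $S_\e'(\Psi_\e)Z_\omega$ the term of order zero is
$T(\omega)Y=0$. The term of order $\e$ is
$$
 T(\omega)Y_1+\beta\,T'(\omega)Y+R,
$$
where $R$ is periodic and independent of $\beta$ and $Y_1$. Take $\beta=-(R,Y)/(T'(\omega)Y,Y)$. Then
there is a unique $Y_1\perp Y$ for which this term vanishes. By (D), applied successively to the
differentiated equations, $Y$, $Y_1$ and their derivatives decay exponentially in $z$. So (i) holds.

One turn around the curve multiplies $Z_\omega$ by $\kappa e^{\iota\Omega/\e}$, where
$\kappa=\exp(\iota\int\beta\,ds)$. The whole construction is smooth in the parameters of the pair. We
apply it to $[X_\e]$, for which
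$$
 \kappa[X_\e]\to\kappa[0],\qquad \Omega[X_\e]=\Omega[0]+\e r\dot\Omega+O(\e^2).
$$
This gives \eqref{mu}, and (iii) is clear from the formula for $Z_\omega$.
\end{pf}

\subsection{The a priori estimate}

Let $\mathcal D=\{\phi\in C^0(M;\R^2):\Delta_g\phi\in C^0\}$, with the graph norm. It embeds in $C^1$, and
smooth functions are dense in it. Let $\Sigma_s$ be the normal disc of $\g_\e$ at $s$, with unit normal
${\bf n}$ pointing towards increasing $s$. The {\em flux} of $\phi\in\mathcal D$ against a test function
$Z$ is
$$
 W(Z,\phi;s)=\e^{2-n}\int_{\Sigma_s}\big(\pa_{\bf n}Z\cdot\phi-Z\cdot\pa_{\bf n}\phi\big).
$$
The equation is invariant under constant changes of phase. To factor this out we use the bounded linear
form $\Lambda(\phi)=W(Z_{X^0},\phi;0)$.

\begin{pro}\label{p:lin}
Fix $r$ and $\delta>0$. If $\e$ is small and admissible, and $|\mu_\e-1|\ge\delta$, then
$$
 \|\phi\|_\infty\le C\e^{-2}\|\LL\phi\|_\infty\qquad\hbox{for all }\phi\in\mathcal D
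 \hbox{ with }\Lambda(\phi)=0 .
$$
\end{pro}

\begin{pf}
Suppose not. Then, along a sequence of such $\e\to0$, there are functions $\phi=\phi_\e$ with
$\Lambda(\phi)=0$, $\|\phi\|_\infty=1$ and $\|\LL\phi\|_\infty=o(\e^2)$. By density we may take them
smooth.

{\em Step 1: all fluxes tend to zero.} Let $|s|\le2L$. The integral of $e^{-c|z|}$ over the tube is
$O(\e^{n-1})$. Green's formula between $\Sigma_0$ and $\Sigma_s$, together with Lemma \ref{l:test} (i),
gives
\begin{equation}\label{green}
 |W(Z,\phi;s)-W(Z,\phi;0)|=\e^{-n}\Big|\int\big(Z\cdot\LL\phi-\LL Z\cdot\phi\big)\Big|
 \le C\e^{-2}\|\LL\phi\|_\infty+C\e=o(1).
\end{equation}
Take $s=L$. Since $\phi$ is periodic, Lemma \ref{l:test} (ii) yields
$$
 (\mu_\e-1)\,W(Z_\omega,\phi;0)=o(1),\qquad W(Z_{(\cM-1)X},\phi;0)=o(1)\quad\hbox{for }X\in\cX .
$$
By Lemma \ref{l:jac} (b), the space $\cX$ is spanned by $X^0$ and the range of $\cM-1$. Recall that
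$\Lambda(\phi)=0$ and $|\mu_\e-1|\ge\delta$. Using \eqref{green} once more, we obtain
\begin{equation}\label{zero}
 W(Z_\omega,\phi;s)\to0,\qquad W(Z_X,\phi;s)\to0,
\end{equation}
uniformly for $|s|\le2L$ and $X$ in bounded sets.

{\em Step 2: blow-up.} At a maximum point of $|\phi|$ we have $\phi\cdot\Delta_g\phi\le0$, so
$V-p|\Psi|^{p-1}\le o(1)$ there. This point therefore has coordinates $(s_\e,z_\e)$ with $s_\e\in[0,L]$
and $z_\e$ bounded. Pass to a subsequence with $s_\e\to s_0$. By elliptic estimates, $\e\nabla\phi$ is
bounded, and a subsequence of the blow-ups of $\phi$ converges in $C^1_{\rm loc}$. The limit $w$ is a
bounded non-zero solution of $\LL_0w=0$, so it has the form \eqref{bdd}.

{\em Step 3: the limit vanishes.} We pass to the limit in \eqref{zero} at $s=s_\e+\e t$. In the blow-up,
$\e\pa_{\bf n}$ becomes $\pa_t-aJ$. Thus, for each limit $Z$ in Lemma \ref{l:test} (iii),
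$$
 \int_{\R^d}\big((\pa_tZ-2aJZ)\cdot w-Z\cdot\pa_tw\big)\,dz=0\qquad\hbox{for all }t .
$$
The left side is an exponential polynomial in $t$, so its non-oscillating part vanishes. For
$Z=e^{\iota\omega t}Y$ this part is $\iota\bar\zeta\,(T'(\omega)Y,Y)$. Hence $\zeta=0$. For $Z$ as in
\eqref{Zlim}, the terms containing $t$ vanish by parity, and \eqref{int} gives
\begin{align*}
 0&=\int\big(\la v,\nabla Q\ra+2a^2\la v,z\ra Q\big)\la q,\nabla Q\ra+v_0q_0\int(Q+2a\,\pa_aQ)\,Q\\
  &=\frac{c_0}2\Big(mb\,\la v,q\ra+2\pa_a(ma)\,v_0q_0\Big).
\end{align*}
Since $(v,v_0)$ is arbitrary, \eqref{pos} gives $q=0$ and $q_0=0$. So $w=0$, a contradiction.
\end{pf}

\section{Proof of the main results}\label{s:proof}

\subsection{The nonlinear problem}

\begin{pro}\label{p:ex}
Fix $r$ and $\delta>0$. If $\e$ is small and admissible, and $|\mu_\e-1|\ge\delta$, then \eqref{nls} has
a solution $\psi$ with $\|\psi-\Psi\|_\infty\le\e^{K-2}$.
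\end{pro}

\begin{pf}
Given $F\in C^0(M;\R^2)$, consider the problem
\begin{equation}\label{bord}
 \LL\phi=F+\alpha J\Psi,\qquad \Lambda(\phi)=0,\qquad (\phi,\alpha)\in\mathcal D\times\R .
\end{equation}
Phase invariance and \eqref{approx} give $\LL(J\Psi)=JS_\e(\Psi)=\cO(\e^{K+1})$. Both $\int|\Psi|$ and
$\int|\Psi|^2$ are comparable to $\e^d$. So testing \eqref{bord} with $J\Psi$ gives
$|\alpha|\le C\|F\|_\infty+C\e^{K+1}\|\phi\|_\infty$. By Proposition \ref{p:lin},
$$
 \|\phi\|_\infty+|\alpha|\le C\e^{-2}\|F\|_\infty .
$$
The operator $\LL:\mathcal D\to C^0$ is a compact perturbation of the isomorphism $-\e^2\Delta_g+V$. Hence
\eqref{bord} is a Fredholm problem of index zero. By the estimate, it has a unique solution, and we write
$\phi=\mathcal KF$.

Let $\mathcal N(\phi)=G(\Psi+\phi)-G(\Psi)-G'(\Psi)\phi$. On bounded sets $G'$ is H\"older continuous with
exponent $\min\{1,p-1\}$. By the choice of $K$, the Lipschitz constant of $\mathcal N$ on the ball
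$\|\phi\|_\infty\le\e^{K-2}$ is $o(\e^2)$. Also $\|\mathcal KS_\e(\Psi)\|_\infty\le C\e^{K-1}$. Therefore
$\phi\mapsto\mathcal K(\mathcal N(\phi)-S_\e(\Psi))$ is a contraction of this ball. Its fixed point gives a
function $\psi=\Psi+\phi$ with $S_\e(\psi)=\alpha J\Psi$. Finally, an integration by parts gives
$$
 0=\int_MS_\e(\psi)\cdot J\psi=\alpha\int_M\Psi\cdot\psi .
$$
The last integral is positive, so $\alpha=0$. By elliptic regularity, $\psi$ is a classical solution.
\end{pf}

\subsection{Proof of Theorem \ref{t:quant}}

Call $r$ {\em good} if $\mu_\e$ stays away from $1$ along some sequence of admissible $\e\to0$. For a good
$r$, Propositions \ref{p:approx} and \ref{p:ex} give solutions within $C(|r|+\e)$ of the profile. By a
diagonal argument, it is enough to find good values of $r$ with $|r|$ arbitrarily small.

If $\A=0$, then $P=0$ and every $\e$ is admissible for $r=0$. Since $\Omega>0$, \eqref{mu} shows that
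$r=0$ is good. If $\A>0$, the admissible values are $\e=P/(2\pi j-r)$ for large integers $j$. For these,
$$
 \mu_\e=\kappa\exp\Big(2\pi\iota\,j\,\frac\Omega P+\iota\,r\Big(\dot\Omega-\frac\Omega P\Big)\Big)+o(1).
$$
If $\Omega/P\notin\Z$, this sequence does not converge, so $r=0$ is good. If $\Omega/P\in\Z$ and
$\dot\Omega\ne\Omega/P$, its limit differs from $1$ for every small $r\ne0$. This proves existence outside
the case \eqref{lock}.

It remains to prove \eqref{large}. In the rest of the proof, $C$ depends only on $n$, $p$, $\min_\g V$
and $\max_\g V$. Using $ma=\A$, we regard $a$, $b$ and $\omega$ as smooth functions of $(V,\A)$. Then
$C^{-1}\le\pa_\A a\le C$ and $\omega\ge C^{-1}$, so $\Omega/P\ge(C\A)^{-1}$. Also
\begin{equation}\label{b}
 b=\frac V\nu+\frac{\sigma-\theta}\theta\,a^2,\qquad\hbox{so}\qquad|\pa_\A b|\le C|\sigma-\theta|\A .
\end{equation}
Along $X^*=(\xi,\eta)$ we have $\dot P=1$. Write $\dot\A=\alpha_1+\alpha_2$, where $\alpha_1$ is the
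variation of $\A$ which would keep $P$ fixed under the displacement $\xi$. By \eqref{var},
$$
 |\alpha_1|\le C\|\bH\|_\infty\|\xi\|_\infty,\qquad
 0<\alpha_2=\Big(\int_0^L\pa_\A a\,ds\Big)^{-1}\le\frac CL .
$$
The first component of $\cJ X^*=0$ reads $\fJ\xi=\nu m\,\alpha_2\,(\pa_\A b)\,\bH$. Using \eqref{var} again,
we find
$$
 |\dot\Omega|\le CL\big(\alpha_2+\|\bH\|_\infty\|\xi\|_\infty\big)
 \le C+C|\sigma-\theta|\,\A\,\|\bH\|_\infty^2\,\|\fJ^{-1}\| .
$$
If $\dot\Omega=\Omega/P\ge(C\A)^{-1}$ and $\A_*$ is small enough, \eqref{large} follows.
\hfill\rule{2mm}{2mm}

\subsection{Proof of Theorem \ref{t:main} and of Corollary \ref{c:real}}

Suppose that, for some $\A<\A_*$, the curve $\g$ is stationary, non-degenerate and satisfies \eqref{lock}.
By \eqref{large}, we have $\sigma\ne\theta$ and $\bH(s_0)\ne0$ for some $s_0$. Then \eqref{euler} determines
$b(s_0)$, and \eqref{b} determines $a(s_0)\ge0$. So $\A=ma$ is determined too. Thus there is at most one such
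$\A$, and it is positive. Let $\A_0$ be this value if it exists, and $\A_*$ otherwise. Theorem \ref{t:main}
now follows from Theorem \ref{t:quant}.

For the corollary take $\A=0$, $f=0$ and $r=0$. For pairs with zero phase, all $w_j$ are real and the second
components of the $E_j$ vanish. Since $\cJ$ does not couple $\xi$ and $\eta$ when $a=0$, all $X_j$ have zero
phase, and $\Psi$ is real. Choose $X^0=(0,\int_0^sm^{-1})$. Reversing the sign of the phase conjugates
$\Psi_\e$, so $Z_{X^0}$ is purely imaginary. Hence $\Lambda$ vanishes on real functions. By uniqueness in
\eqref{bord}, $\mathcal K$ maps real functions to real functions, and the fixed point is real.
\hfill\rule{2mm}{2mm}

\section{Appendix}

\subsection{The explicit form of $\fJ$}\label{ss:J}

The variation of $\nabla^NV$ is $(\nabla_\xi\nabla V)^N-V'\xi'$. Together with \eqref{var}, this gives
$$
 \fJ\xi=\nu m\Big\{-b\,\xi''-V'\xi'+(\nabla_\xi\nabla V)^N
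 +b\big(\la\bH,\xi\ra\bH-{\rm Rm}(\xi,\g')\g'\big)-\big(2b\la\bH,\xi\ra+\dot b\big)\bH\Big\}.
$$
In Fermi coordinates the vector $\la\bH,\xi\ra\bH-{\rm Rm}(\xi,\g')\g'$ has components
$\frac12\sum_j\pa^2_{jl}g_{ss}\,\xi^j$. Put $D=(p-1)h^\theta-2\sigma\A^2h^\sigma$. From \eqref{hkf} we get
$Dh^{\sigma-1}dh=dV+2\A h^{2\sigma}d\A$. Since $b=2V+\frac{\sigma-\theta}{\theta}h^{p-1}$, we obtain
$$
 \nu mb=h^\theta-2\nu\A^2h^\sigma,\qquad \nu mV'=\nu D\,\frac{h'}h,
$$
$$
 \nu m\big(2b\la\bH,\xi\ra+\dot b\big)=
 \nu mb\,\frac{(p-1)(3+\frac\sigma\theta)h^\theta-8\sigma\A^2h^\sigma}{D}\,\la\bH,\xi\ra
 +2\A\dot\A\,\frac{(\sigma-\theta)h^{p-1}}{D}.
$$
Here $\dot\A$ is the variation which keeps $P$ fixed. These are the coefficients in
\cite[Subsection 2.5]{I}. The final display there has $\theta-\sigma$ in place of $\sigma-\theta$ in the
nonlocal term. This is a misprint: the first formula for $\fJ$ in that subsection, which defines the
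operator, gives the sign above.

\subsection{An example satisfying \eqref{lock}}\label{ss:ex}

Let $n=2$, so that $\nu>\frac12$. Suppose that $M$ contains a flat annulus around the unit circle $\g$ of
$\R^2$. For small $c>0$, let $V=|x|^{-\beta}$ on this annulus, with
$\beta=\frac1\nu+(\frac1\nu-2)c^2<2$. On the circle of radius $\varrho$ we have $\nabla^NV=\beta V\bH$, and
\eqref{b} gives
$$
 \beta V-b=\Big(\frac1\nu-2\Big)(c^2V-a^2).
$$
So every such circle is stationary with $a=c\sqrt V$, and its total phase is $P=2\pi c\varrho^{1-\beta/2}$.

The operator $\fJ$ of $\g$ is diagonal in Fourier series. For $c=0$ it is $-\pa_s^2$, because
$\int V^\nu ds$ is then the length in a flat cylinder. Hence $\fJ$ is invertible on the non-constant modes
for small $c$. For the constant mode, put $a=P/(2\pi\varrho)$ with $P$ fixed. The derivative of $\beta V-b$
at $\varrho=1$ is then $(\frac1\nu-2)(2-\beta)c^2\ne0$. So $\g$ is non-degenerate.

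By scaling, $\Omega/P=\omega/a$ depends on $c$ but not on $\varrho$. Therefore $\dot\Omega=\Omega/P$. This
ratio is continuous in $c$ and tends to infinity as $c\to0$. Thus \eqref{lock} holds along a sequence
$c\to0$, for which $\A\to0$ and $V|_\g\equiv1$.

\end{document}
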